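# Insensitizing the stabilized Kuramoto–Sivashinsky system with one control and without overlap

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $T,\gamma>0$, $\beta\in\mathbb R$, $\alpha\in[0,1]$ and $\alpha'=1-\alpha$. Let $\omega,\mathcal O\subset(0,1)$ be nonempty open sets. On $(0,T)\times(0,1)$ consider

$$
\begin{cases}
y_t+y_{xxxx}+\gamma y_{xx}+yy_x=z_x+h_1\mathbf 1_\omega+\xi_1,\\
z_t-z_{xx}+\beta z_x=y_x+h_2\mathbf 1_\omega+\xi_2,\\
y=y_x=z=0\ \text{ at }x=0,1,\qquad (y,z)(0)=\tau \bar Y_0,
\end{cases}\tag{1}
$$

with the sentinel
$$J_\tau=\tfrac12\int_0^T\!\!\int_{\mathcal O}(\alpha y^2+\alpha'z^2)\,dx\,dt.$$
Following J.-L. Lions, the controls are called *insensitizing* if $\partial_\tau J_\tau|_{\tau=0}=0$ for every $\bar Y_0\in L^2(0,1)^2$.

**Previous results.** To my knowledge, the best result for (1) is that of Bhandari and Hernández-Santamaría [1]: if $\omega\cap\mathcal O\ne\emptyset$ and $\|e^{K/t}\xi\|_{L^2}$ is small for a suitable $K$, there is an insensitizing *pair* $(h_1,h_2)$. They leave open whether one control suffices. They also leave open whether the overlap can be removed, even for approximate insensitization.

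One control is known to suffice for ordinary null controllability [2, 3]. Overlap is the standard hypothesis for exact parabolic insensitization, from de Teresa [4] to the recent work [5] on coupled stochastic systems. For disjoint sets, Kavian and de Teresa [6] obtained approximate insensitization for the heat equation, and exact results exist for waves [7]. I know of no earlier exact result for this parabolic problem with disjoint sets.

**New results.** We say that **(I)** holds if, for every $T>0$ and each $j\in\{1,2\}$, there are $K,C,\delta_0>0$ with the following property:

> If $\|e^{K/t}\xi\|_{L^2}\le\delta_0$, there is an insensitizing control with $h_{3-j}=0$ and $\|h_j\|_{L^2}\le C\|e^{K/t}\xi\|_{L^2}$.

Thus a single control suffices, and it may act in either equation.

**Theorem A.** If $\omega\cap\mathcal O\neq\emptyset$, then (I) holds for all $\alpha,\beta,\gamma$.

**Theorem B.** Fix $\alpha,\beta$. There are a locally finite set $\mathcal D\subset(4\pi^2,\infty)$ and a set $\mathcal N\subset(0,\infty)$ of Hausdorff dimension zero with the following property. Let $\omega$ be any nonempty open set, and let $\mathcal O$ be a finite union of intervals, possibly disjoint from $\omega$. Then (I) holds in each of these cases:

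- **(a)** $\gamma\notin\mathcal N$.
- **(b)** $\gamma\notin\mathcal D$, and either $\alpha=1$ or the endpoints of $\mathcal O$ are rational.
- **(c)** $\gamma>0$ is arbitrary, and the vector of endpoints of $\mathcal O$ avoids a Lebesgue-null set depending only on $\alpha,\beta,\gamma$ and the number of intervals.

I do not know whether the exceptional sets in Theorem B are necessary.

**Method.** We prove a quantitative Hautus estimate for an ODE in $x$. Hörmander's corona theorem turns it into a Bézout identity, and a multiplier turns that into observability. Quantitative Hautus tests appear in [8], and Bézout identities for delay systems in [9]. Integral conditions of the type used in Section 4 appear in [10]. We also use the cascade reformulation of [11], compactness–uniqueness as in [12], and the weighted duality method of [13].

## 2. Setting

Spaces are complex until Section 7. Let $H=L^2(0,1)^2$, $V=H_0^2\times H_0^1$, $D=d/dx$, and
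$$
\mathsf A(r)=\begin{pmatrix}r^4+\gamma r^2&-r\\-r&-r^2+\beta r\end{pmatrix},\qquad M=\operatorname{diag}(\alpha,\alpha'),\qquad Q=\mathbf 1_{\mathcal O}M.
$$
The operators $A=\mathsf A(D)$ and $A^*=\mathsf A(-D)$ have domain $(H^4\times H^2)\cap V$. They differ from the positive operator $\operatorname{diag}(D^4,-D^2)$ by operators bounded from $V$ to $H$. Hence they have compact resolvents. For data in $V$ and sources in $L^2(I;H)$, their parabolic equations are well posed in
$$W(I)=L^2(I;\operatorname{Dom}A)\cap H^1(I;H)\subset C(\bar I;V).$$

For $Z=(\zeta,\theta)\in\operatorname{Dom}A$,
$$
\operatorname{Re}\langle AZ,Z\rangle=\|\zeta''\|^2-\gamma\|\zeta'\|^2+\|\theta'\|^2,\qquad
|\operatorname{Im}\langle AZ,Z\rangle|\le(2+|\beta|)\|\theta'\|\|Z\|.\tag{2}
$$
So the resolvents of $A$ and $A^*$ at $\lambda$ are bounded by $1/\operatorname{dist}(\lambda,\mathcal P)$, where
$$\mathcal P=\{\lambda:|\operatorname{Im}\lambda|^2\le(2+|\beta|)^2(\operatorname{Re}\lambda+\gamma^2/4)\}.$$

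The adjoint cascade system is $X_t+\mathcal HX=0$, where
$$X=(Z,U),\quad Z=(Z_1,Z_2)=(\zeta,\theta),\quad U=(U_1,U_2)=(u,w),\quad \mathcal HX=(AZ,\,QZ-A^*U).$$
Fix $j$. Shrinking $\omega$, we assume that it is an interval contained in $\mathcal O$ or disjoint from $\mathcal O$. Fix $x_0\in\omega$.

### The stationary system

Polynomials in $r$ act on functions through $r=D$. Put
$$k=r^4+\gamma r^2,\qquad g=r^2-\beta r+\lambda,\qquad \tilde g=r^2+\beta r-\lambda.$$
The equation $\mathcal HX=\lambda X$ reads
$$
\begin{aligned}
(k-\lambda)\zeta&=\theta',& g\theta&=-\zeta',\\
(k+\lambda)u+w'&=\alpha\mathbf 1_{\mathcal O}\zeta,& u'-\tilde gw&=\alpha'\mathbf 1_{\mathcal O}\theta.
\end{aligned}\tag{3}
$$
Let $\mathcal S_\lambda$ be its 12-dimensional solution space in $(H^4\times H^2)^2$, with no boundary conditions imposed. Let $\mathsf bX\in\mathbb C^{12}$ list the values of $\zeta,\zeta',\theta,u,u',w$ at $0$ and $1$.

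Write $F\preceq G$ if $F\le Ce^{C|\lambda|^{1/2}}G$ with $C$ independent of $\lambda$ and $X$. An entire function, possibly operator-valued, is of *class $\mathcal E$* if its norm is $\preceq1$. We use four elementary facts.

**(F1)** *The propagators for the Cauchy data of (3) are of class $\mathcal E$.* Indeed, divide each derivative of order $n$ by $(1+|\lambda|^{1/2})^n$. The resulting first-order system has coefficients $O(1+|\lambda|^{1/2})$. Also, (3) and interpolation give $\|Z\|_{H^4\times H^2}\le C(1+|\lambda|)\|Z\|$.

**(F2)** *If $\lambda\ne0$, either component of $Z$ determines the other through a differential operator with coefficients polynomial in $\lambda^{\pm1}$. In the same way, $U_j$ and $QZ$ determine $U$ on $\omega$.* One equation gives the first derivative of the missing component. The other then gives $\lambda$ times that component.

**(F3)** *If $Z(1)=0$ and one component of $Z$ vanishes on an interval, then $Z=0$. The same holds for $U$ when $Z=0$.* That component vanishes everywhere by analyticity, so the other is constant.

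**(F4)** *An eigenvector of $\mathcal H$ with $U_j|_\omega=0$ has $Z\neq0$ and $\lambda\ne0$.* The first claim follows from (F3). If $\lambda=0$, then $\langle QZ,Z\rangle=\langle U,AZ\rangle=0$, and (F3) gives $Z=0$.

Define
$$P=(k-\lambda)g+r^2,\qquad \tilde P=(k+\lambda)\tilde g+r^2,$$
$$R_1=\alpha\tilde g+\alpha'(k-\lambda),\qquad R_2=\alpha g+\alpha'(k+\lambda).$$
Elimination in (3) gives
$$P\zeta=P\theta=0,\qquad \tilde PU_j=(-1)^{j+1}\mathbf 1_{\mathcal O}R_jZ_j\ \text{ on }\omega.\tag{4}$$
Thus $U_j$ solves the monic equation $P\tilde PU_j=0$, of order 12, on $\omega$. Put $\mathsf oX=(U_j^{(n)}(x_0))_{0\le n\le11}$, and consider two properties.

- **(H$_\infty$)** There is $R\ge1$ such that $\|Z\|\preceq|\mathsf bX|+|\mathsf oX|$ for $|\lambda|\ge R$ and $X\in\mathcal S_\lambda$.
- **(H$_0$)** No eigenvector of $\mathcal H$ has $U_j|_\omega=0$.

Let $\mathcal D$ be the set of $\gamma>0$ for which $\operatorname{spec}A\cap\operatorname{spec}(-A)\ne\emptyset$. Sections 5–7 prove the following criterion.

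**Proposition 1.** Suppose that (H$_\infty$) holds, and that either (H$_0$) holds or $\gamma\notin\mathcal D$. Then (I) holds for this $j$.

**Lemma 2.** The set $\mathcal D$ is contained in $(4\pi^2,\infty)$ and has no finite accumulation point.

*Proof.* Wirtinger's inequality gives $\|\zeta''\|\ge2\pi\|\zeta'\|$. By (2) and (F3), all eigenvalues have positive real part when $\gamma\le4\pi^2$.

Opposite eigenvalues lie in $\mathcal P\cap(-\mathcal P)$, which is bounded locally uniformly in $\gamma$. Near a given $\gamma$, enclose this set by a circle avoiding $\operatorname{spec}A$. The characteristic polynomial $c_\gamma$ of the part of $A$ inside the circle is analytic in $\gamma$. So $\mathcal D$ is locally the zero set of an analytic function, the resultant of $c_\gamma(\lambda)$ and $c_\gamma(-\lambda)$. Its accumulation points therefore form an open and closed proper subset of $(0,\infty)$, which must be empty. ∎

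## 3. Overlapping sets

**Proposition 3.** If $\omega\subset\mathcal O$, then (H$_\infty$) and (H$_0$) hold.

*Proof of (H$_\infty$).* As a polynomial in $\lambda$, $-P$ is a monic quadratic with discriminant
$$r^2\big((r^3+(\gamma+1)r-\beta)^2+4\big).$$
This is not a square, so $P$ is irreducible in $\mathbb C[\lambda,r]$. Since $R_j$ has degree one in $\lambda$, the two are coprime. Hence $B_1P+B_2R_j=\Delta(\lambda)$ for some $B_1,B_2\in\mathbb C[\lambda,r]$ and a nonzero polynomial $\Delta$.

By (4), $\Delta(\lambda)Z_j=\pm B_2\tilde PU_j$ on $\omega$. Now (F2) and (F1) give the estimate for large $|\lambda|$.

*Proof of (H$_0$).* Suppose that an eigenvector has $U_j|_\omega=0$. Then $Z\ne0$ and $\lambda\neq0$ by (F4), and $R_jZ_j=0$ everywhere by analyticity.

Since $P|_{r=0}=-\lambda^2$, the operator $D$ is invertible on $\ker P(D)$. By (3), $\zeta$ and $\theta$ therefore have the same monic minimal annihilating polynomial $m(r)$. It divides $P$ and $R_j$. Since $\zeta(0)=\zeta'(0)=0$, we have $\deg m\ge3$. This excludes $\alpha=1$.

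Put $d=\alpha/\alpha'$. Then $m$ divides $S_j=gR_j/\alpha'-P$, where
$$S_1=dg\tilde g-r^2,\qquad S_2=dg^2+2\lambda g-r^2.$$
For $d=0$ these are nonzero polynomials of degree at most two. So $d>0$, $\deg S_j=4$ and $S_j(0)\neq0$.

Suppose $\deg m=3$, and write $S_j=d(r-r_*)m$. The Laplace transforms of $\zeta$ and $\theta$ are $c/m$ and $\ell/m$, where $c=\zeta''(0)\ne0$ and $\ell$ is a polynomial. Transforming $g\theta=-\zeta'$ gives
$$\theta'(0)m=g\ell+cr.$$
Since $S_j\equiv-r^2\pmod g$ and $g(0)\neq0$, the quadratic $g$ divides $\theta'(0)r+dc(r-r_*)$. This polynomial must vanish, so $r_*=0$. That contradicts $S_j(0)\ne0$.

Thus $\deg m=4$ and $S_j=dR_j/\alpha'$. For $j=1$, the coefficients of $r^2$ give $-d\beta^2-1=d(\gamma+d)$, which is impossible.

For $j=2$, the coefficients of $r^3$ give $\beta=0$. Then $m=r^4+\Gamma r^2+L$, with $\Gamma=\gamma+d$ and $L=(1+d)\lambda$. The remaining coefficients give
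$$2L-1=d\Gamma,\qquad L=d^2+\frac d{d+2}.$$
In particular $8L>4+4d^2>d+2$, so
$$d^2(4L-\Gamma^2)=\frac{8L}{d+2}-1>0.$$
But $m(D)\zeta=0$ implies $\|\zeta''\|^2-\Gamma\|\zeta'\|^2+L\|\zeta\|^2=0$. As $\|\zeta'\|^2\le\|\zeta\|\|\zeta''\|$ and $\Gamma^2<4L$, we get $\zeta=0$, a contradiction. ∎

## 4. Disjoint sets

Let $\mathcal O$ be a finite union of intervals disjoint from $\omega$. The reflection $(y,z)(x)\mapsto(-y,z)(1-x)$ preserves the problem and $\operatorname{spec}A$, and replaces $\beta$ by $-\beta$. So we may assume that $\mathcal O$ has points to the right of $\omega$. Let $a\in(0,1)$ be their infimum, and fix $b\in(a,1)$ with $(a,b)\subset\mathcal O$.

If $X\in\mathcal S_\lambda$ and $\mathsf A(D)\psi=-\lambda\psi$, Green's formula gives
$$\int_{x_1}^{x_2}\psi\cdot QZ\,dx=\big[\mathfrak b(\psi,U)\big]_{x_1}^{x_2}.\tag{5}$$
The dot product is bilinear. The expression $\mathfrak b$ is a fixed bilinear form in the Cauchy data, and it vanishes where both functions satisfy the boundary conditions.

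**Proposition 4.** For fixed $\alpha,\beta,\gamma$, property (H$_0$) holds for almost every vector of endpoints of $\mathcal O$. The exceptional set is independent of $\omega$.

*Proof.* Suppose that an eigenvector violates (H$_0$). By (F4) and (F2), $U$ has zero Cauchy data at $a$.

Let $(Z^n)$ and $(\psi^l)$ be bases of the three-dimensional solution spaces of $\mathsf A(D)Z=\lambda Z$ and $\mathsf A(D)\psi=-\lambda\psi$ satisfying the boundary conditions at $1$. By (5),
$$\det\Big(\int_{\mathcal O\cap(a,1)}\psi^l\cdot MZ^n\,dx\Big)=0.$$
This determinant is entire in the endpoints. There are countably many eigenvalues and finitely many choices of which endpoint is $a$. It therefore suffices to show that the determinant is not identically zero.

Collapse the integration set to $(1-\delta,1)$ and let $\delta\to0$.

If $\alpha\in\{0,1\}$, use (F3) to choose each basis so that the components selected by $M$ have distinct vanishing orders at $1$. Call these orders $o_l$ and $o'_n$. After rescaling rows and columns, the matrix tends to the invertible Cauchy matrix $(1/(o_l+o'_n+1))$.

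If $0<\alpha<1$, prescribe the three free Cauchy data at $1$. In both spaces this gives a basis with leading terms $(1-x)^2e_1$, $(1-x)^3e_1$, $(1-x)e_2$. The rescaled matrix tends to their Gram matrix with weight $M$, which is positive definite. ∎

**Proposition 5.** There is a set $\mathcal B\subset(0,\infty)\times(0,1)$, depending only on $\alpha,\beta$, such that (H$_\infty$) holds whenever $(\gamma,a)\notin\mathcal B$. This set has Hausdorff dimension zero, contains no point with $a\in\mathbb Q$, and is empty if $\alpha=1$.

*Proof.* Let $\mathcal B$ consist of the pairs for which (H$_\infty$) fails for some $\omega,\mathcal O,j$ as above. For such a pair there are $|\lambda_n|\to\infty$ and $X_n\in\mathcal S_{\lambda_n}$ with
$$\|Z_n\|=1,\qquad |\mathsf bX_n|+|\mathsf oX_n|\le e^{-n|\lambda_n|^{1/2}}.$$
We drop the index. A quantity is *negligible*, written $\approx0$, if it is $O(|\lambda|^{-N})$ for every $N$. By (F1) and (F2), the Cauchy data of $U$ at $a$ are negligible.

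**Step 1: location of $\lambda$.** Subtracting negligible polynomials in $x$ puts $Z$ and $U$ in $\operatorname{Dom}A$. The resolvent bound for $A$ then gives $\operatorname{dist}(\lambda,\mathcal P)\to0$. Hence
$$\lambda=\mu^4,\qquad \operatorname{Re}\mu\to+\infty,\qquad \operatorname{Im}\mu^2=O(1),\qquad \operatorname{Im}\mu\to0.$$
The resolvent bound for $A^*$ at $-\lambda$ gives $\|U\|=O(|\lambda|^{-1})$. Thus $U$ is bounded in $H^4\times H^2$, and its Cauchy data at $b$ are bounded.

**Step 2: exponential solutions.** Put $\varepsilon=1/\mu$. A function is *regular* if it is holomorphic in $(\varepsilon,\gamma,a)$ near $\{0\}\times(0,\infty)\times(0,1)$. The symbol $[c]_n$ denotes $c+\varepsilon^nF$ with $F$ regular. The function $F$ may change at each occurrence, but it belongs to a finite list determined by $\alpha,\beta$.

For $\sigma=\pm1$, we solve $\mathsf A(r)v=\sigma\lambda v$. The substitutions $r=\mu\varrho$ and $r=\mu^2\varrho$ turn the characteristic equation into, respectively,
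$$(\varrho^4+\gamma\varepsilon^2\varrho^2-\sigma)(-\sigma-\varepsilon^2\varrho^2+\beta\varepsilon^3\varrho)=\varepsilon^6\varrho^2,$$
$$(\varrho^4+\varepsilon^4(\gamma\varrho^2-\sigma))(-\varrho^2+\beta\varepsilon^2\varrho-\sigma)=\varepsilon^8\varrho^2.$$
The implicit function theorem gives four slow roots and two fast roots:
$$
\begin{aligned}
r&=\mu\big[s-\gamma\varepsilon^2/(4s)\big]_3,& v(r)&=(1,\ \varepsilon^3[-\sigma s]_2),& s^4&=\sigma,\\
r&=\mu^2\big[s+\beta\varepsilon^2/2\big]_4,& v(r)&=(\varepsilon^6[s]_2,\ 1),& s^2&=-\sigma.
\end{aligned}
$$
For $\sigma=1$, denote the slow roots by $r_\pm\sim\pm i\mu$, $r_0\sim-\mu$, $r_1\sim\mu$, and the fast roots by $q_\pm\sim\pm i\mu^2$. Then
$$Z=\sum_\pm\Big(p_\pm e^{r_\pm(x-a)}v(r_\pm)+f_\pm e^{q_\pm(x-a)}v(q_\pm)\Big)+\sum_{\nu=0,1}d_\nu e^{r_\nu(x-\nu)}v(r_\nu).$$
The real parts of $r_\pm,q_\pm$ are bounded, and all six basis functions are uniformly bounded. Multiplying $X$ by a bounded factor, we may therefore normalize instead by $|p|+|f|+|d|=1$.

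**Step 3: relations among the coefficients.** Apply (5) on $(a,b)$ with $\psi=e^{\tilde r(x-a)}v(\tilde r)$, where $\tilde r$ is one of the three roots for $\sigma=-1$ with negative real part. The boundary terms, the contributions of $d_0,d_1$, and $e^{\tilde r(b-a)}$ are negligible. Hence
$$\sum_\pm\Big(\frac{v(\tilde r)\cdot Mv(r_\pm)}{\tilde r+r_\pm}p_\pm+\frac{v(\tilde r)\cdot Mv(q_\pm)}{\tilde r+q_\pm}f_\pm\Big)\approx0.$$
The two slow choices give, for both roots $s$ of $s^2+\sqrt2s+1=0$,
$$\sum_\pm\Big(\frac{\alpha\varepsilon[1]_1+\alpha'\varepsilon^7[\mp is]_1}{s\pm i}\,p_\pm+\big(\alpha\varepsilon^8[1]_1+\alpha'\varepsilon^5[\mp is]_1\big)f_\pm\Big)\approx0.\tag{6}$$
The fast choice gives
$$\sum_\pm\Big([0]_3\,p_\pm+\Big[\frac{\alpha'}{-1\pm i}\Big]_1f_\pm\Big)\approx0.\tag{7}$$
The $2\times2$ Cauchy matrix $(1/(s\pm i))$ in (6) is invertible.

For $\nu\in\{0,1\}$, put $\eta=2\nu-1$, $p_\pm^\nu=p_\pm e^{r_\pm(\nu-a)}$ and $f_\pm^\nu=f_\pm e^{q_\pm(\nu-a)}$. Since $\zeta(\nu),\zeta'(\nu),\theta(\nu)$ are negligible,
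$$
\begin{aligned}
&p_+^\nu+p_-^\nu+d_\nu+\varepsilon^6([i]_2f_+^\nu-[i]_2f_-^\nu)\approx0,\\
&[i]_2p_+^\nu-[i]_2p_-^\nu+[\eta]_2d_\nu-\varepsilon^5([1]_2f_+^\nu+[1]_2f_-^\nu)\approx0,\\
&f_+^\nu+f_-^\nu+[0]_3p_+^\nu+[0]_3p_-^\nu+[0]_3d_\nu\approx0.
\end{aligned}
$$
The first relation shows that $|p|+|f|$ is bounded below. Add $\varepsilon^5$ times the third to the second, and eliminate $d_\nu$ using the first. This yields
$$[i-\eta]_2p_+^\nu-[i+\eta]_2p_-^\nu\approx\varepsilon^6\big([i\eta]_1f_+^\nu-[i\eta]_1f_-^\nu\big),\tag{8}$$
$$[1]_1f_+^\nu+[1]_1f_-^\nu\approx[0]_3p_+^\nu+[0]_3p_-^\nu.\tag{9}$$

**Step 4: the case $\alpha=1$.** Equation (6) gives $p=O(\varepsilon^7)$. Then (8) and (9) give $f_+^0-f_-^0\to0$ and $f_+^0+f_-^0\to0$. Thus $|p|+|f|\to0$, a contradiction. So $\mathcal B=\emptyset$.

**Step 5: phase conditions for $\alpha<1$.** Write $p=\varepsilon^\kappa\tilde p$, where $\kappa=4$ if $\alpha>0$ and $\kappa=-2$ if $\alpha=0$. Divide (6) by $\varepsilon^5$. Then (6)–(7) is a system with regular coefficients in $\tilde p,f$. At $\varepsilon=0$ it consists of $f_+=if_-$ and
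$$
\begin{aligned}
\frac{\tilde p_+}{s+i}+\frac{\tilde p_-}{s-i}&=\frac{i\alpha's}{\alpha}(f_+-f_-)&&\text{if }\alpha>0,\\
\frac{\tilde p_+}{s+i}-\frac{\tilde p_-}{s-i}&=-(f_+-f_-)&&\text{if }\alpha=0.
\end{aligned}
$$
These equations determine $\tilde p_\pm,f_+$ from $f_-$. Multiply by $s^2+1$, and use $s^2+1=-\sqrt2s$ and $s(s^2+1)=2s+\sqrt2$. For $f_-\ne0$ we find $\tilde p_\pm\neq0$ and
$$\frac{\tilde p_+}{\tilde p_-}=\chi:=\begin{cases}(\sqrt2+i)/(\sqrt2-i),&\alpha>0,\\-1,&\alpha=0.\end{cases}$$

For small $\varepsilon$, the vector $(\tilde p_+,\tilde p_-,f_+)$ is therefore $f_-$ times a regular vector with nonvanishing entries, up to a negligible error. In particular $|f_-|\ge c|\varepsilon|^2$, so dividing by $f_-$ preserves negligible errors. We obtain
$$f_+/f_-\approx[i]_1,\qquad p_-/p_+\approx\Theta,$$
for one fixed regular function $\Theta=[1/\chi]_1$.

Set
$$\phi=\frac{r_+-r_-}{2i}=\mu[1+\gamma\varepsilon^2/4]_3,\qquad \Phi=\frac{q_+-q_-}{2i}=\mu^2[1]_4.$$
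The numbers $E=e^{i\phi(\nu-a)}$ and $G=e^{i\Phi(\nu-a)}$ are bounded and have bounded inverses. The sums $r_++r_-$ and $q_++q_-$ are regular. Since $6-\kappa\ge2$ and $3+\kappa\ge1$, relations (8)–(9) become
$$
\begin{aligned}
E^2&\approx\Theta[-i\eta]_2+E\big([0]_2G+[0]_2G^{-1}\big),\\
G^2&\approx[i]_1+G\big([0]_1E+[0]_1E^{-1}\big).
\end{aligned}
$$
At $\varepsilon=0$, the corresponding exact system has four nondegenerate solutions. They extend to four regular branches by the implicit function theorem. Along a subsequence, $(E,G)$ converges to one of the four solutions, and is negligibly close to its branch by local invertibility. Substituting that branch on the right gives
$$E^2\approx\Theta[-i\eta]_2,\qquad G^2\approx[i]_1.$$
Use this for both $\nu=0$ and $\nu=1$. The factor $\Theta$ cancels in the quotient, so
$$e^{2i\phi}\approx[-1]_2,\qquad e^{2i\phi a}\approx[-i\chi]_1,\qquad e^{2i\Phi}\approx[1]_1,\qquad e^{2i\Phi a}\approx[-i]_1.\tag{10}$$

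**Step 6: rational $a$.** Suppose $a=l/n$ in lowest terms. Taking powers and limits in (10) gives $(-i)^n=1$ and $(-i\chi)^n=(-1)^l$. Thus $4\mid n$, $l$ is odd, and $\chi^n=-1$.

This is impossible for $\chi=-1$. For the other value, $\chi+\chi^{-1}=2/3$ is not an algebraic integer, so $\chi$ is not a root of unity. Hence $a$ is irrational.

**Step 7: dimension.** Taking logarithms in (10) gives integers $n\to\infty$, $n'$ and $n''$ such that, with $\vartheta=(n+\frac12)\pi$,
$$\vartheta\approx\mu[1+\gamma\varepsilon^2/4]_3,\qquad n'\pi\approx\mu^2[1]_3,\qquad (n''-\tfrac14)\pi\approx\mu^2[a]_3.$$
Therefore
$$\Big(\frac1\vartheta,\ 2(\vartheta^2-n'\pi),\ \frac{n''-1/4}{n'}\Big)\approx\Psi(\varepsilon,\gamma,a):=\big(\varepsilon[1]_2,\ [\gamma]_1,\ [a]_3\big).$$
There are finitely many possible maps $\Psi$. Each has Jacobian determinant $1$ at $\varepsilon=0$, so it is bi-Lipschitz near any given $(0,\gamma_0,a_0)$.

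In such a neighbourhood, each $n$ allows $O(1)$ values of $n'$ and $O(n^2)$ values of $n''$. Fix $N$. Every point of $\mathcal B$ near $(\gamma_0,a_0)$ lies, for infinitely many $n$, in one of $O(n^2)$ fixed sets of diameter $O(n^{-N})$. Since $\sum_n n^{2-Ns}<\infty$ for $s>3/N$, this part of $\mathcal B$ has dimension at most $3/N$. Letting $N\to\infty$ and taking a countable cover finishes the proof. ∎

## 5. From the stationary estimate to observability

Assume (H$_\infty$). Let $\Pi$ be the finite-rank Riesz projection of $A$ for the eigenvalues with $|\lambda|\le R$. Put $\mathcal CX=(U_j|_\omega,\Pi Z)$.

We use Hörmander's theorem [14, Theorem 1] with the weight $|\lambda|^{1/2}$:

> If scalar functions $F_1,\dots,F_n$ of class $\mathcal E$ satisfy $1\preceq\sum|F_i|$ on $\mathbb C$, then $\sum G_iF_i=1$ for some $G_i$ of class $\mathcal E$.

**Lemma 6.** There are functions $L_1,L_2$ of class $\mathcal E$, with values in bounded operators, such that
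$$L_1(\lambda)(\mathcal H-\lambda)X+L_2(\lambda)\mathcal CX=X\qquad(X\in\operatorname{Dom}\mathcal H,\ \lambda\in\mathbb C).\tag{11}$$

*Proof.* The roots of $P\tilde P$ are $O(1+|\lambda|^{1/2})$. So the matrix transporting the Cauchy data of $P\tilde Pv=0$ from $x$ to $x_0$ is of class $\mathcal E$, as are its $x$-derivatives. Average this transport identity against a test function in $\omega$ of integral one, and integrate by parts. This gives $\ell_\lambda:L^2(\omega)\to\mathbb C^{12}$ of class $\mathcal E$ with $\ell_\lambda U_j=\mathsf oX$ on $\mathcal S_\lambda$.

Put $\mathcal T_\lambda X=(\mathsf bX,\ell_\lambda U_j,\Pi Z)$. Let $\mathcal F_\lambda c\in\mathcal S_\lambda$ have Cauchy data $c\in\mathbb C^{12}$ at $0$. The finite matrix $\mathbb M(\lambda)=\mathcal T_\lambda\mathcal F_\lambda$ is of class $\mathcal E$, and
$$|c|\preceq|\mathbb M(\lambda)c|.$$
For $|\lambda|\ge R$ this follows from (H$_\infty$), (F1) and (F2). For $|\lambda|\le R$, compactness reduces it to injectivity. If $\mathbb M(\lambda)c=0$, then $Z\in\ker(A-\lambda)$, so $Z=\Pi Z=0$. Then $U=0$ by (F3).

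By the Cauchy–Binet formula, the maximal minors $\det\mathbb M_I$ satisfy Hörmander's hypothesis. Choose $G_I$ of class $\mathcal E$ with $\sum_I G_I\det\mathbb M_I=1$. If $\operatorname{pr}_I$ selects the rows $I$, then
$$\mathbb G=\sum_IG_I\operatorname{adj}(\mathbb M_I)\operatorname{pr}_I$$
is a left inverse of $\mathbb M$ of class $\mathcal E$.

Let $\mathcal V_\lambda F$ solve the differential equation $(\mathcal H-\lambda)X=F$ with zero Cauchy data at $0$. The operator $\mathcal V_\lambda$ is of class $\mathcal E$ by (F1). For $X\in\operatorname{Dom}\mathcal H$ and $F=(\mathcal H-\lambda)X$, we have $X-\mathcal V_\lambda F\in\mathcal S_\lambda$. Hence
$$X=\mathcal V_\lambda F+\mathcal F_\lambda\mathbb G(\lambda)\big((0,\ell_\lambda U_j,\Pi Z)-\mathcal T_\lambda\mathcal V_\lambda F\big),$$
which is (11). ∎

Write $\mathcal LX=X_t+\mathcal HX$.

**Lemma 7.** There is $C_1$ such that, for all small $\delta>0$, all $t''>t'+2\delta$ and all $X\in W(t',t'')^2$,
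$$\|X\|_{L^2(t'+\delta,t''-\delta)}\le e^{C_1/\delta}\big(\|\mathcal LX\|_{L^2(t',t'')}+\|\mathcal CX\|_{L^2(t',t'')}\big).\tag{12}$$

*Proof.* We modify (11) so that its coefficients are bounded on the imaginary axis and have exponential type at most $\delta$.

Choose $C_0>0$ with $\|L_i(\lambda)\|\le C_0e^{C_0|\lambda|^{1/2}}$. Let
$$\Sigma=\{|\lambda|<R_0\}\cup\{|\operatorname{Im}\lambda|<|\operatorname{Re}\lambda|\},$$
with $R_0$ so large that $\mathcal P\cup(-\mathcal P)$ has distance at least $2$ from $\mathbb C\setminus\Sigma$. Since $\mathcal H$ is triangular, its resolvent is uniformly bounded within distance $1$ of $\mathbb C\setminus\Sigma$.

Put $B=eC_0^2$, $N=\lceil B/\delta\rceil$, and take the classical multiplier
$$m(\lambda)=\prod_{n>N}\frac{\sinh(B\lambda/n^2)}{B\lambda/n^2}.$$
We have $\sum_{n>N}B/n^2\le\delta$ and $|\sinh z/z|\le e^{|\operatorname{Re}z|}\min(1,|z|^{-1})$. At least $C_0|\lambda|^{1/2}-N-1$ factors have $B|\lambda|/n^2\ge e$. Thus
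$$|m(\lambda)|\le e^{N+1}e^{\delta|\operatorname{Re}\lambda|-C_0|\lambda|^{1/2}}.\tag{13}$$

For a lower bound, use $\sinh z/z=\prod_l(1+z^2/(l\pi)^2)$. When $\operatorname{Re}\lambda^2\ge0$, every factor has modulus at least one, and we keep only the first. On $|\lambda|\le R_0$, we have $|m-1|\le e^{\delta R_0}-1\le\frac12$ for small $\delta$. Hence
$$|m(\lambda)|\ge c\delta^4(1+|\lambda|^2)\quad\text{on }\bar\Sigma.$$

Define
$$S=\frac1{2\pi i}\int_{\partial\Sigma}\frac{(z-\mathcal H)^{-1}}{m(z)}\,dz,\qquad L_0(\lambda)=(I-m(\lambda)S)(\mathcal H-\lambda)^{-1}.$$
Then $\|S\|\le C\delta^{-4}$. For $\lambda\in\Sigma\setminus\operatorname{spec}\mathcal H$, the resolvent identity and Cauchy's formula for $1/m$ give
$$L_0(\lambda)=-\frac{m(\lambda)}{2\pi i}\int_{\partial\Sigma}\frac{(z-\mathcal H)^{-1}}{(z-\lambda)m(z)}\,dz.$$
So $L_0$ extends to an entire function. Use its definition within distance $1$ of $\mathbb C\setminus\Sigma$, and the last formula elsewhere. This gives $\|L_0(\lambda)\|\le C(1+\delta^{-4}|m(\lambda)|)$.

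Since $L_0(\lambda)(\mathcal H-\lambda)=I-m(\lambda)S$, identity (11) remains true with $L_1,L_2$ replaced by
$$\tilde L_1=L_0+mSL_1,\qquad \tilde L_2=mSL_2.$$
By (13), these entire functions satisfy $\|\tilde L_i(\lambda)\|\le e^{C_1/\delta}e^{\delta|\operatorname{Re}\lambda|}$.

Extend $X$ to a compactly supported element of $W(\mathbb R)^2$, and put $\hat X(\lambda)=\int e^{\lambda t}X(t)\,dt$. Then
$$\hat X=\tilde L_1\widehat{\mathcal LX}+\tilde L_2\widehat{\mathcal CX}.$$
By Plancherel's theorem, these multipliers have $L^2$ norm at most $e^{C_1/\delta}$. By the Paley–Wiener theorem, they enlarge a supporting interval by at most $\delta$ on each side. Split $\mathcal LX$ and $\mathcal CX$ at $t'$ and $t''$. The outer pieces contribute nothing on $(t'+\delta,t''-\delta)$, which proves (12). ∎

## 6. Weighted observability

From now on, assume all the hypotheses of Proposition 1.

**Lemma 8.** Let $X\in W(\delta,T)^2$ for every $\delta>0$. If $\mathcal LX=0$, $U_j=0$ on $(0,T)\times\omega$ and $U(T)=0$, then $X=0$.

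*Proof.* Consider all solutions in $W_{\rm loc}(0,T)^2$ of $\mathcal LX=0$ with $U_j|_\omega=0$, without a terminal condition. For these, $\Pi Z$ solves a finite-dimensional linear ODE. By (12), the map $X\mapsto\Pi Z(T/2)$ is injective, so this solution space is finite-dimensional. It is invariant under $\partial_t$ by interior parabolic regularity in time. Its elements are therefore exponential polynomials in $t$.

Their values span a finite-dimensional space $\mathcal X\subset\operatorname{Dom}\mathcal H$, invariant under $\mathcal H$ and conjugation, on which $U_j|_\omega=0$. If (H$_0$) holds, then $\mathcal X=0$ and we are done.

Otherwise $\gamma\notin\mathcal D$, and we use the terminal condition, in the spirit of [6]. The bilinear form
$$\Omega(X,\tilde X)=\int_0^1(Z\cdot\tilde U-U\cdot\tilde Z)\,dx$$
satisfies $\Omega(\mathcal HX,\tilde X)+\Omega(X,\mathcal H\tilde X)=0$. By (F4), the eigenvalues of $\mathcal H|_{\mathcal X}$ lie in $\operatorname{spec}A$. No two of them, equal or not, sum to zero. Uniqueness for the Sylvester matrix equation gives $\Omega=0$ on $\mathcal X\times\mathcal X$.

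For $X_0=(Z,0)\in\mathcal X$ it follows that $0=\Omega(\bar X_0,\mathcal HX_0)=\langle QZ,Z\rangle$, so $QZ=0$. Hence $\mathcal X\cap\{U=0\}$ is $\mathcal H$-invariant. By (F3) it contains no eigenvector, so it is zero. Thus $X(T)=0$, and the ODE in $\mathcal X$ gives $X=0$. ∎

**Lemma 9.** There is $K>0$ such that, with $\rho(t)=e^{-K/(4t)}$, every $X\in W(0,T)^2$ with $U(T)=0$ satisfies
$$\|\rho^4X\|\le C\big(\|\rho^3\mathcal LX\|+\|\rho^3U_j\mathbf 1_\omega\|\big).\tag{14}$$
The norms are space-time $L^2$ norms.

*Proof.* Let $t_n=Tq^n$, where $q<1$ is close to $1$ and $q^2\ge6/7$. For $n\ge1$, apply (12) on $(t_{n+2},t_{n-1})$ with $\delta=t_{n+1}-t_{n+2}$. This bounds $X$ on $(t_{n+1},t_n)$ with constant $e^{C_2/t_n}$. With $K=8C_2$,
$$\rho(t_n)^4e^{C_2/t_n}\le\rho(t_{n+2})^3.$$
Squaring and summing bounds $\rho^4X$ on $(0,qT)$. On $(qT,T)$, estimate $Z$ forward from an averaged time in $(q^2T,qT)$, and then estimate $U$ backward from $U(T)=0$. We obtain
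$$\|\rho^4X\|\le C\big(\|\rho^3\mathcal LX\|+\|\rho^3\mathcal CX\|\big).$$

Solve the ODE for $\Pi Z$ backward from $T$. Since $\rho$ is increasing,
$$\|\rho^3\Pi Z\|\le C\big(\|\Pi Z(T)\|_H+\|\rho^3\mathcal LX\|\big).$$
So (14) holds with the extra term $C\|\Pi Z(T)\|_H$ on the right.

Suppose this term were not bounded by a multiple of the right side of (14). There would be $X_n$ with $\|\Pi Z_n(T)\|_H=1$ for which that right side tends to zero. The estimate just proved and parabolic regularity bound $X_n$ in $W(\delta,T)^2$ for every $\delta>0$. A diagonal weak limit satisfies the hypotheses of Lemma 8. But it has $\|\Pi Z(T)\|_H=1$, because $\Pi$ has finite rank. This is a contradiction. ∎

## 7. Proofs of Proposition 1 and the theorems

All spaces are now real.

**The linear problem.** Given $\rho^{-4}(f,f^\sharp)\in L^2$, consider
$$
\begin{aligned}
Y_t+AY&=f+h\mathbf 1_\omega e_j,& Y(0)&=0,\\
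-Y^\sharp_t+A^*Y^\sharp&=QY+f^\sharp,& Y^\sharp(T)&=0.
\end{aligned}\tag{15}
$$
For $X\in W(0,T)^2$ with $U(T)=0$, write $\mathcal LX=(G,-F)$. Using space-time inner products, integration by parts gives
$$(Y,F)+(Y^\sharp,G)-(h,U_j\mathbf 1_\omega)+\langle Y^\sharp(0),Z(0)\rangle=(f,U)+(f^\sharp,Z).\tag{16}$$

By (14), the right side is a bounded linear functional of $\rho^3(F,G,U_j\mathbf 1_\omega)$. Apply the Riesz theorem in the closure of the space of these triples. We get $(\tilde Y,\tilde Y^\sharp,h)$, depending linearly on $(f,f^\sharp)$, such that
$$(\tilde Y,F)+(\tilde Y^\sharp,G)-(h,U_j\mathbf 1_\omega)=(f,U)+(f^\sharp,Z),$$
$$\|\rho^{-3}(\tilde Y,\tilde Y^\sharp,h)\|\le C\|\rho^{-4}(f,f^\sharp)\|.$$
Solve (15) with this $h$ and compare with (16). Taking $Z(0)=0$ and arbitrary $F,G$ gives $(Y,Y^\sharp)=(\tilde Y,\tilde Y^\sharp)$. Taking arbitrary $Z(0)\in V$ then gives $Y^\sharp(0)=0$.

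Apply the parabolic estimate to $\rho(t+\delta)^{-2}(Y,Y^\sharp)$, use $|(\rho^{-2})'|\le C\rho^{-3}$, and let $\delta\to0$. This yields
$$\|\rho^{-2}(Y,Y^\sharp)\|_{W(0,T)^2}+\|\rho^{-3}h\|\le C\|\rho^{-4}(f,f^\sharp)\|.\tag{17}$$

**The nonlinear problem.** Write $Y=(y,z)$ and $Y^\sharp=(y^\sharp,z^\sharp)$. We solve (15) with
$$f=\xi-(yy_x,0),\qquad f^\sharp=(yy^\sharp_x,0).$$
These nonlinearities satisfy the bilinear estimate
$$\|\rho^{-4}y\tilde y_x\|\le C\|\rho^{-2}Y\|_{W(0,T)}\|\rho^{-2}\tilde Y\|_{W(0,T)}.$$
By (17), if $\|\rho^{-4}\xi\|=\|e^{K/t}\xi\|$ is small, the resulting map on $(Y,Y^\sharp)$ is a contraction on a ball of radius $2C\|e^{K/t}\xi\|$ in the weighted space. Its fixed point gives a control with $\|h\|\le C'\|e^{K/t}\xi\|$, a solution $Y$ of (1) at $\tau=0$, and $Y^\sharp(0)=0$.

The map $(Y,\tilde Y)\mapsto y\tilde y_x$ is also bounded from the energy space $C([0,T];H)\cap L^2(0,T;V)$ to $L^2$. Since the data are small, the implicit function theorem shows that the solution of (1) is differentiable in $\tau$ in that space. Its derivative $\dot Y$ at $\tau=0$ solves
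$$\dot Y_t+A\dot Y+((y\dot y)_x,0)=0,\qquad \dot Y(0)=\bar Y_0.$$
Testing against $Y^\sharp$ gives
$$\partial_\tau J_\tau|_{\tau=0}=(QY,\dot Y)=\langle Y^\sharp(0),\bar Y_0\rangle=0.$$
This proves Proposition 1. ∎

**Proof of Theorem A.** Combine Propositions 1 and 3 for $j=1,2$. ∎

**Proof of Theorem B.** By Theorem A, we may assume $\omega\cap\mathcal O=\emptyset$. Take $\mathcal D$ from Lemma 2. Let $\mathcal N$ be the union of $\mathcal D$ and the projections onto the $\gamma$-axis of the sets $\mathcal B$ for $\beta$ and $-\beta$. It has Hausdorff dimension zero.

Cases (a) and (b) follow from Propositions 1 and 5. For (c), the projections of the sets $\mathcal B$ onto the $a$-axis are Lebesgue-null. So (H$_\infty$) holds for almost every vector of endpoints, for all $\omega$. Proposition 4 gives the same for (H$_0$), and Proposition 1 applies. ∎
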